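\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\brak}[1]{\langle\![#1]\!\rangle}
\newcommand{\tset}[1]{[\![#1]\!]}
\newcommand{\gass}{\triangleright}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\paths}{\mathsf{paths}}
\newcommand{\ag}{\mathsf{ag}}
\newcommand{\fam}{\mathsf{fam}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\hold}{\mathsf{hold}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\unf}{\mathsf{unfold}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\cC}{\mathcal{C}}
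\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cga}{\ensuremath{\mathsf{TLCGA}}}
\newcommand{\cgap}{\ensuremath{\mathsf{TLCGA}^{+}}}
\newcommand{\Lmu}{\ensuremath{\mathcal{L}^{\mathsf{XCGA}}_{\mu}}}
\newcommand{\Axplay}{\ensuremath{\mathsf{Ax}_{\mathsf{play}}}}
\newcommand{\Axpath}{\ensuremath{\mathsf{Ax}_{\mathsf{path}}}}

\title{Coalitional goal assignments with play-based and path-based strategies:\\
exact complexity and complete axiomatizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the temporal logic of coalitional goal assignments \cga{} of Enqvist and Goranko, and its extension \cgap{} with conjunctive goals. These logics have two semantics, according to whether strategies observe past actions (play-based) or only past states (path-based). We prove that in both semantics satisfiability is ExpTime-complete and satisfiable formulae have models with exponentially many states and actions, even when the set of agents is part of the input. The earlier upper bound was 3ExpTime, for the play-based semantics and a fixed set of agents.

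We also give sound and complete axiomatic systems for \cgap{} and \cga{} in both semantics. Finally, we show that the $\mu$-calculus of goal assignments is ExpTime-complete and that model checking for \cga{} and \cgap{} is PSpace-complete.
\end{abstract}

\section{Introduction}

Coalition logic \cite{Pauly} and the alternating-time temporal logic $\mathsf{ATL}$ \cite{AHK} describe what one group of agents can enforce against all the others. Enqvist and Goranko \cite{EG} introduced the logic \cga{} in order to reason about many groups at once. Its operator $\brak{\gamma}$ asserts that a single strategy profile protects all the goals listed in $\gamma$: each coalition attains its goal provided that its own members keep to the profile. The extension \cgap{} lets a coalition have a conjunction of temporal goals, and it is used in \cite{EG} to express equilibria and other notions of stability.

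Unlike $\mathsf{ATL}$, these logics are sensitive to what strategies can observe. In the \emph{play-based} semantics a strategy sees the past action profiles, and so it knows who has deviated. In the \emph{path-based} semantics, which is the customary one for $\mathsf{ATL}$ and Strategy Logic, it sees only the past states. The two semantics have different validities \cite[Section 3.3]{EG}.

For the play-based semantics and a fixed set of agents, Enqvist and Goranko axiomatize \cga, and they show that satisfiability is in 3ExpTime for \cga{} and \cgap{} and in 2ExpTime for the fixpoint logic \Lmu. They leave open the exact complexities of satisfiability and model checking, the axiomatization of \cgap, and axiomatizations for the path-based semantics. These problems are the subject of the present paper.

The obstacle to an exponential bound is that unfolding $\brak{\gamma}$ produces exponentially many subassignments of $\gamma$, so there are doubly exponentially many sets of them. We show that only linearly many subassignments need to be recorded at any state. This has three causes. An agent can follow only one prescription at a time. A deviation that refutes a goal assignment can be given a successor state of its own. Lastly, the unfulfilled goals of the copies of $\gamma$ that were started at different moments of a path form a chain.

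\paragraph{Main contributions.}
The following hold in both semantics.
\begin{itemize}
\item Satisfiability for \cga{} and \cgap{} is ExpTime-complete, and both logics have an exponential model property, even if the agents are part of the input (Theorem~\ref{thm:sat}).
\item Both logics have sound and complete finitary axiomatic systems in their own languages (Theorem~\ref{thm:complete}). The play-based system has rules of the usual kind. The path-based system has rules with fresh proposition letters.
\item Satisfiability for \Lmu{} is ExpTime-complete, again with the agents in the input (Theorem~\ref{thm:mu}).
\item Model checking for \cga{} and \cgap{} is PSpace-complete. For \cga{} with a fixed set of agents it is PTime-complete (Theorem~\ref{thm:mc}).
\end{itemize}

\paragraph{Related work and results.}
$\mathsf{ATL}$ was axiomatized and shown to be ExpTime-complete by Goranko and van Drimmelen \cite{GvD}, and Walther et al.\ \cite{WLWW} removed the assumption that the agents are fixed. If arbitrary Boolean combinations of goals are allowed, satisfiability is 2ExpTime-hard already for $\mathsf{CTL}^+$ \cite{JL}. The tableau for $\mathsf{ATL}^+$ in \cite{CDG} runs in exponential time when the Boolean nesting in goals is bounded. We put no bound on the number of conjuncts. For the path-based semantics, \cite{EG} treats the satisfiability problem only for the flat fragment, by a reduction to \cite{ABM}.

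Hausmann and Schr\"oder \cite{HS} prove a generic ExpTime bound for coalgebraic $\mu$-calculi. We use it for \Lmu. Combined with the exponential translation in \cite{EG}, it would give only 2ExpTime for \cgap, and only for the play-based semantics.

Several of our tools are borrowed. The play-based fixpoint characterization and the shape of the play-based axioms come from \cite{EG}. Games in which agents vote for formulae and a modular sum selects the outcome go back to \cite{Pauly,GvD} and are used in \cite{EG}. Elimination of nodes and the scheduling of eventualities follow \cite{Pratt,EH}, and the use of induction rules follows \cite{KP}. Rules with fresh letters originate with Gabbay \cite{Gabbay}. The chains mentioned above resemble latest appearance records \cite{GH}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:fix} gives a fixpoint characterization that covers both semantics, and Section~\ref{sec:onestep} solves the resulting one-step satisfiability problem. In Section~\ref{sec:tableaux} we define tableaux and turn them into models. Sections~\ref{sec:axioms} and~\ref{sec:complete} contain the axiomatic systems and the completeness proof. The complexity results are in Section~\ref{sec:complexity}, which does not depend on Sections~\ref{sec:axioms} and~\ref{sec:complete}.

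\section{Preliminaries and background}\label{sec:prelim}

\subsection{Concurrent game models, plays, strategies}

Let $\Agt$ be a set of $n\geq1$ agents. Its subsets are \textbf{coalitions}, and a \textbf{family} is a non-empty set of coalitions. A \textbf{game form} over a set $O$ of outcomes gives each agent a non-empty set of actions and has a map $\out$ from action profiles to $O$. We write $\zeta'\sim_C\zeta$ if the profiles $\zeta'$ and $\zeta$ agree on $C$. For a coalition $C$ and a family $\cC$ we put
\[
\Out(\zeta,C)=\{\out(\zeta')\mid \zeta'\sim_C\zeta\},\qquad
\Out(\zeta,\cC)=\bigcap_{C\in\cC}\Out(\zeta,C).
\]
The set $\Out(\zeta,\cC)$ contains $\out(\zeta)$, and it contains nothing else if $\Agt\in\cC$.

A \textbf{concurrent game model} consists of a set $S$ of states, a game form $G_s$ over $S$ for each $s\in S$, and a valuation of the proposition letters. A \textbf{play} is a sequence $s_0\zeta_0s_1\zeta_1\dots$ in which $s_{j+1}$ is the outcome of $\zeta_j$ in $G_{s_j}$. Its \textbf{path} is $s_0s_1\dots$, and its \textbf{histories} are its prefixes that end in a state. A \textbf{strategy profile} $\Sigma$ prescribes to each history an action profile available at its last state. It is \textbf{path-based} if the prescription depends only on the states of the history.

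A play \textbf{follows $\Sigma$ on $C$} if each $\zeta_j$ agrees on $C$ with the profile prescribed at that moment. The set of paths of such plays from $s$ is $\paths(s,\Sigma,C)$. If $\Sigma$ is path-based, it consists of the sequences $s_0s_1\dots$ with $s_0=s$ and $s_{j+1}\in\Out(\Sigma(s_0\dots s_j),C)$ for all $j$.

\subsection{Syntax and the two semantics}

The formulae of \cgap{} are given by
\[
\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\brak{\gamma},
\qquad
\theta::=\X\varphi\mid\varphi\U\varphi\mid\G\varphi ,
\]
where the \textbf{goal assignment} $\gamma$ is a finite set of \textbf{goals} $C\gass\theta$. In \cga{} each coalition has at most one goal in each assignment. This is the syntax of \cite{EG}, with conjuncts listed separately and trivial goals omitted. Coalitions are written as lists of agents, and $|\varphi|$ is the length of $\varphi$.

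A profile $\Sigma$ \textbf{witnesses} $\gamma$ at $s$ if, for each $C\gass\theta\in\gamma$, all paths in $\paths(s,\Sigma,C)$ satisfy $\theta$ in the usual linear-time sense. In the \textbf{play-based semantics}, $\brak{\gamma}$ is true at $s$ if some profile witnesses $\gamma$ at $s$. In the \textbf{path-based semantics} the profile must be path-based. The set of states where $\varphi$ is true is $\tset{\varphi}$. Unless we say otherwise, every statement below applies to both semantics.

Goals $C\gass\X\varphi$ are \textbf{nexttime} goals, and the others are \textbf{long-term}. An assignment is called nexttime or long-term if all its goals are. We write $\gamma^L$ for the set of long-term goals of $\gamma$, $\gamma|_C$ for the set of its goals whose coalition is included in $C$, and $\ag(\gamma)$ for the union of its coalitions. We abbreviate $\brak{\emptyset\gass\X\varphi}$ by $\Box\varphi$. The logic \Lmu{} has only nexttime assignments, on which the two semantics agree, together with least and greatest fixpoint binders.

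\section{Fixpoint characterizations in the two semantics}\label{sec:fix}

\subsection{Surviving goals}

Suppose that $\zeta$ is prescribed at some state and $\zeta'$ is played. A long-term goal $C\gass\theta$ \textbf{survives} this step if
\[
\zeta'\sim_C\zeta\quad\text{(play-based semantics)},\qquad
\out(\zeta')\in\Out(\zeta,C)\quad\text{(path-based semantics)}.
\]
In both cases the goal survives if $C$ follows the prescription. In the path-based case, survival depends only on $\zeta$ and the next state.

\begin{definition}
For a non-empty long-term assignment $\eps$, let $\fam(\eps)$ be $\{\ag(\eps)\}$ in the play-based semantics, and the set of coalitions occurring in $\eps$ in the path-based semantics. A non-empty set $\eps\subseteq\delta^L$ is \textbf{closed in $\delta$} if it contains every goal of $\delta^L$ whose coalition is included in a member of $\fam(\eps)$.
\end{definition}

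Note that if $\eps$ is closed in $\delta$ and $\Agt\in\fam(\eps)$, then $\eps=\delta^L$.

\begin{lemma}\label{lem:survive}
Let $\zeta$ be prescribed at $s$.
\begin{enumerate}
\item If $\zeta'$ is played, then the set $\eps$ of surviving goals of $\delta^L$ is either empty, or closed in $\delta$ with $\out(\zeta')\in\Out(\zeta,\fam(\eps))$.
\item For non-empty long-term $\eps$, each state in $\Out(\zeta,\fam(\eps))$ is the outcome of some $\zeta'$ under which all goals of $\eps$ survive.
\item Let $\Sigma$ witness $\delta$ at $s$, with $\Sigma(s)=\zeta$. Let $\eps\subseteq\delta^L$ consist of goals that survive under $\zeta'$, none of them of the form $C\gass\alpha\U\beta$ with $\beta$ true at $s$. Then the \textbf{shifted profile} $h\mapsto\Sigma(s\zeta'h)$ witnesses $\eps$ at $\out(\zeta')$.
\item If a goal of $C$ survives every step of a play from $s$, with $\Sigma$ prescribing, then the path of that play is in $\paths(s,\Sigma,C)$.
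\end{enumerate}
\end{lemma}

\begin{proof}
Items 1, 2 and 4 are immediate from the definitions. For item 3, let $C\gass\theta\in\eps$ and let $\Sigma'$ be the shifted profile. If $\pi\in\paths(\out(\zeta'),\Sigma',C)$, then $s\pi\in\paths(s,\Sigma,C)$. So $s\pi$ satisfies $\theta$, and by the assumption on $\eps$ so does $\pi$.
\end{proof}

\subsection{The fixpoint property}

A path-based strategy must serve two coalitions at once at any successor that both of them allow. Our one-step conditions therefore refer to families of coalitions.

\begin{definition}
Let $Q$ be a set of labels, and let $\lambda$ be a finite set of pairs $(\cC,Z)$, where $\cC$ is a family and $Z\subseteq Q$. We call $\Ex\lambda$ and $\All\lambda$ \textbf{literals} over $Q$. A game form with a labelling $\ell:O\to Q$ of its outcomes satisfies
\begin{itemize}
\item $\Ex\lambda$, if some $\zeta$ (a \textbf{witness}) has $\ell[\Out(\zeta,\cC)]\subseteq Z$ for all $(\cC,Z)\in\lambda$;
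\item $\All\lambda$, if for every $\zeta$ there is $(\cC,Z)\in\lambda$ with $\ell[\Out(\zeta,\cC)]\cap Z\neq\emptyset$.
\end{itemize}
A set of literals is \textbf{satisfiable} if one labelled game form satisfies all of them.
\end{definition}

The negation of $\Ex\lambda$ is thus the $\All$-literal with the complemented sets. Both kinds of literal are preserved when the sets $Z$ are enlarged. For an assignment $\delta$ we define
\begin{align*}
\Delta\delta&=\{(\{C\},\psi)\mid C\gass\X\psi\in\delta\}\cup\{(\fam(\eps),\brak{\eps})\mid\eps\text{ is closed in }\delta\},\\
\fin(\delta)&=\textstyle\bigvee\{\beta\wedge\brak{\delta\setminus\{g\}}\mid g=(C\gass\alpha\U\beta)\in\delta\},\\
\hold(\delta)&=\textstyle\bigwedge\{\alpha\mid C\gass\alpha\U\beta\in\delta\}\wedge\bigwedge\{\chi\mid C\gass\G\chi\in\delta\}.
\end{align*}
In a model, the formulae in $\Delta\delta$ stand for their extensions and $G_s$ is labelled by the identity. If $\delta$ is non-empty and long-term, then $(\fam(\delta),\brak{\delta})$ is the \textbf{main pair} of $\Delta\delta$, and $\Delta\delta\{Z\}$ is the result of replacing it with $(\fam(\delta),Z)$. For such $\delta$ we have the monotone map
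\[
f_\delta(Z)=\tset{\fin(\delta)}\cup\{s\in\tset{\hold(\delta)}\mid G_s\text{ satisfies }\Ex\Delta\delta\{Z\}\}.
\]
The play-based case of the next proposition is essentially in \cite[Section 5]{EG}.

\begin{proposition}[Fixpoint characterization]\label{prop:fix}
\leavevmode
\begin{enumerate}
\item $\brak{\delta}$ is true at $s$ iff either $\fin(\delta)$ is true at $s$, or $\hold(\delta)$ is true at $s$ and $G_s$ satisfies $\Ex\Delta\delta$.
\item Let $\delta$ be non-empty and long-term. Then $\tset{\brak{\delta}}$ is the least fixpoint of $f_\delta$ if $\delta$ has an until goal, and the greatest fixpoint otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\Sigma$ witness $\delta$ at $s$. If $\beta$ is true at $s$ for some goal $C\gass\alpha\U\beta$ of $\delta$, then $\fin(\delta)$ is true at $s$. Otherwise $\hold(\delta)$ is true at $s$, and $\Sigma(s)$ witnesses $\Ex\Delta\delta$ by Lemma~\ref{lem:survive}(2,3).

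Conversely, $\fin(\delta)$ clearly implies $\brak{\delta}$. In the other case, prescribe a witness of $\Ex\Delta\delta$ at $s$, and continue with a profile that witnesses the surviving goals at the next state. Such a profile exists by Lemma~\ref{lem:survive}(1), and in the path-based case it can be chosen as a function of that state. The long-term goals of a coalition that follows the prescription survive, so the resulting profile witnesses $\delta$.

2. By item 1, $\tset{\brak{\delta}}$ is a fixpoint. Suppose that $\delta$ has no until goal and $Z\subseteq f_\delta(Z)$. At a state of $Z$, prescribe a witness of $\Ex\Delta\delta\{Z\}$. If all goals survive, the next state is in $Z$ and we repeat this. Otherwise we switch to a profile that witnesses the surviving goals. This witnesses $\delta$, so $Z\subseteq\tset{\brak{\delta}}$.

Now suppose that $\delta$ contains $g=(C\gass\alpha\U\beta)$, that $f_\delta(Z)\subseteq Z$, and that $\Sigma$ witnesses $\delta$ at some $s\notin Z$. Then $\fin(\delta)$ is false at $s$. Hence no until goal of $\delta$ has its right argument true at $s$, $\hold(\delta)$ is true at $s$, and $\Sigma(s)$ witnesses $\Ex\Delta\delta$. As $s\notin f_\delta(Z)$, some $s'\in\Out(\Sigma(s),\fam(\delta))$ lies outside $Z$. By Lemma~\ref{lem:survive}(2,3), there is a step to $s'$ that all goals survive, and the shifted profile witnesses $\delta$ at $s'$. Iterating gives a play on which $g$ always survives and $\beta$ is never true. This contradicts Lemma~\ref{lem:survive}(4).
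\end{proof}

\section{One-step satisfiability}\label{sec:onestep}

Let $\Lambda$ consist of literals $\Ex\lambda_1,\dots,\Ex\lambda_m$ and $\All\kappa_1,\dots,\All\kappa_l$ over a finite set $Q$. A \textbf{vote} is a map $v:\Agt\to\{0,\dots,m\}$, where $0$ means abstention. The vote $v|_C$ agrees with $v$ on $C$ and is $0$ elsewhere.

Let $\cC$ be a family and $i\geq1$. A pair $(\cD,Z)\in\lambda_i$ is \textbf{active} for $(v,\cC)$ if each $D\in\cD$ is included in $C\cap v^{-1}(i)$ for some $C\in\cC$. Let $B(v,\cC)$ be the set of labels that belong to $Z$ for every active pair $(\cD,Z)$. Directly from the definition,
\begin{equation}\label{eq:B}
B(v,\cC)\subseteq B(v,\{C\})=B(v|_C,\{\Agt\})\qquad\text{for }C\in\cC .
\end{equation}

\begin{definition}
A \textbf{certificate} for $\Lambda$ assigns to each vote $v$ a non-empty set $W(v)\subseteq B(v,\{\Agt\})$ subject to the following condition, in which $W(v,\cC)=B(v,\cC)\cap\bigcap_{C\in\cC}W(v|_C)$.
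\begin{itemize}
\item[(W)] For all $v$, all $y\in W(v)$ and all $j$ there is $(\cC,Z)\in\kappa_j$ such that either $\Agt\in\cC$ and $y\in Z$, or $\Agt\notin\cC$ and $W(v,\cC)\cap Z\neq\emptyset$.
\end{itemize}
\end{definition}

\begin{lemma}[One-step satisfiability]\label{lem:cert}
$\Lambda$ is satisfiable iff it has a certificate. This can be decided in time polynomial in $|Q|$, $(m+1)^n$ and the size of $\Lambda$. If $\Lambda$ is satisfiable, then it is satisfied by a game form whose numbers of outcomes and actions obey a bound of the same kind.
\end{lemma}

\begin{proof}
\emph{Left to right.} Choose witnesses $\zeta^1,\dots,\zeta^m$ for the $\Ex$-literals. Call $\zeta$ \textbf{compatible} with $v$ if $\zeta_a=\zeta^{v(a)}_a$ whenever $v(a)\neq0$. Let $W(v)$ be the set of labels of the outcomes of the profiles compatible with $v$.

Suppose that $\zeta$ is compatible with $v$ and $o\in\Out(\zeta,\cC)$. Then $\ell(o)\in W(v|_C)$ for each $C\in\cC$. If $D\subseteq C\cap v^{-1}(i)$ with $C\in\cC$, then $o\in\Out(\zeta,D)=\Out(\zeta^i,D)$. Hence $\ell(o)\in B(v,\cC)$, and so $\ell(o)\in W(v,\cC)$. Taking $\cC=\{\Agt\}$ shows that $W(v)\subseteq B(v,\{\Agt\})$. For (W), apply $\All\kappa_j$ to a compatible profile whose outcome has label $y$.

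\emph{Right to left.} Let $O$ be the set of triples $(v,\cC,y)$ with $y\in W(v,\cC)$, where $\cC$ is $\{\Agt\}$ or occurs in some $\kappa_j$. The label of such a triple is $y$. For a vote $u$ put
\[
O(u)=\{(v,\cC,y)\in O\mid u=v|_C\text{ for some }C\in\cC\}.
\]
This set is non-empty, and its labels lie in $W(u)$. Fix a surjection $h_u:\mathbb{Z}_{|O|}\to O(u)$. An action is a pair $(i,k)$ with $0\leq i\leq m$ and $k\in\mathbb{Z}_{|O|}$. The first components of a profile form a vote $u$, and its outcome is $h_u$ applied to the sum of the second components.

Let $\zeta$ be a profile in which all agents vote $i\geq1$. Let $(\cD,Z)\in\lambda_i$ and $(v,\cC,y)\in\Out(\zeta,\cD)$. For each $D\in\cD$, this triple lies in $O(u)$ for some $u$ that has value $i$ on $D$. So $D\subseteq C\cap v^{-1}(i)$ for some $C\in\cC$. The pair $(\cD,Z)$ is therefore active for $(v,\cC)$, and $y\in Z$. Thus $\Ex\lambda_i$ holds.

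Now let $\zeta$ be any profile, with vote $v$. Its outcome has a label $y\in W(v)$. Take the pair $(\cC,Z)\in\kappa_j$ provided by (W). If $\Agt\in\cC$, then $\out(\zeta)$ has its label in $Z$. Otherwise choose $y'\in W(v,\cC)\cap Z$. For each $C\in\cC$ there is an agent outside $C$. So the agents outside $C$ can abstain and adjust the sum to produce the outcome $(v,\cC,y')\in O(v|_C)$. This outcome is then in $\Out(\zeta,\cC)$. Thus $\All\kappa_j$ holds.

\emph{Complexity.} Start with $W(v)=B(v,\{\Agt\})$ and repeatedly delete labels that violate (W). By monotonicity, nothing is deleted that belongs to a certificate. So a certificate exists iff all sets are non-empty at the end.
\end{proof}

Lemma~\ref{lem:cert} takes the place of the one-step criterion in \cite[Section 9]{EG}, which treats the grand coalition too strictly. With $\Agt=\{a,b\}$ and the outcomes $\{p\}$ and $\{q,r\}$, that criterion rejects the formulae $\brak{\{a\}\gass\X r}$ and $\neg\brak{\{a\}\gass\X\neg p,\,\Agt\gass\X\neg q}$. Both hold in the game in which $a$ picks the outcome.

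\section{Tableaux}\label{sec:tableaux}

\subsection{Nodes, obligations and eventualities}

Fix a formula $\varphi_0$ of \cgap, and let $\Sub$ be the set of its state subformulae. A \textbf{type} is a subset of $\Sub$ that respects $\top$ and the Boolean connectives. A \textbf{residue} is a subset of $\gamma^L$ for some $\brak{\gamma}\in\Sub$.

For a type $t$, let $\delta/t$ be $\delta$ without the goals $C\gass\alpha\U\beta$ that have $\beta\in t$. We call $\delta$ \textbf{alive} at $t$ if $t$ contains all conjuncts of $\hold(\delta/t)$. Let $s$ be a state at which the state formulae occurring in the goals of $\delta$ have the truth values given by $t$. At $s$ the formula $\brak{\delta}$ is equivalent to $\brak{\delta/t}$, and $\fin(\delta/t)$ is false. So Proposition~\ref{prop:fix} gives
\begin{equation}\label{eq:star}
\brak{\delta}\text{ is true at }s\quad\text{iff}\quad\delta\text{ is alive at }t\text{ and }G_s\text{ satisfies }\Ex\Delta(\delta/t).
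\end{equation}

\begin{definition}
A \textbf{node} is a triple $X=(t,P,N)$, where $t=t_X$ is a type and $P,N$ are sets of residues. It \textbf{inherits} $+\delta$ for $\delta\in P$ and $-\delta$ for $\delta\in N$. Its \textbf{obligations} are the inherited ones, together with $+\gamma$ for $\brak{\gamma}\in t$ and $-\gamma$ for $\brak{\gamma}\in\Sub\setminus t$. An \textbf{eventuality} is either $+\delta$ for a residue $\delta$ with an until goal, or $-\delta$ for a non-empty residue $\delta$ without one.
\end{definition}

Let $\cN$ be a set of nodes, and let $\cN_e$ be the set of its members that inherit $e$. For $X\in\cN$ of type $t$, the list $\Lambda(X)$ consists of the following literals over $\cN$.
\begin{itemize}
\item For each obligation $+\delta$, the $\Ex$-literal with the pairs
\[
\big(\{C\},\{Y\mid\psi\in t_Y\}\big)\qquad\text{and}\qquad
\Big(\fam(\eps),\ \bigcup\{\cN_{+\eps'}\mid\eps\subseteq\eps'\subseteq(\delta/t)^L\}\Big),
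\]
where $C\gass\X\psi$ ranges over the nexttime goals of $\delta$ and $\eps$ over the sets closed in $\delta/t$.
\item For each obligation $-\delta$ with $\delta$ alive at $t$, the $\All$-literal with the pairs
\[
\big(\{C\},\{Y\mid\psi\notin t_Y\}\big)\qquad\text{and}\qquad\big(\fam(\eps),\cN_{-\eps}\big),
\]
with the same ranges.
\end{itemize}

Let $e$ be an eventuality that $X$ inherits, and let $R\subseteq\cN_e$. The list $\Lambda(X,e,R)$ is defined like $\Lambda(X)$, except that the term $\cN_e$ is replaced with $R$ in the literal of $e$. If $e=+\delta$ and $\delta/t\neq\delta$, then this term does not occur and nothing changes. Put
\[
R_e^0=\emptyset,\qquad R_e^{k+1}=\{X\in\cN_e\mid\Lambda(X,e,R_e^k)\text{ is satisfiable}\},\qquad R_e=\bigcup_kR_e^k .
\]
These sets increase with $k$, and $\cN$ is finite. So $R_e$ contains every $X\in\cN_e$ for which $\Lambda(X,e,R_e)$ is satisfiable.

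\begin{definition}
A set $\cN$ of nodes is a \textbf{tableau} if every $X\in\cN$ satisfies the following.
\begin{itemize}
\item[(T1)] If $+\delta$ is an obligation of $X$, then $\delta$ is alive at $t_X$.
\item[(T2)] $\Lambda(X)$ is satisfiable.
\item[(T3)] $X\in R_e$ for every eventuality $e$ that $X$ inherits.
\end{itemize}
It is a tableau \textbf{for $\varphi_0$} if $\varphi_0$ belongs to the type of one of its nodes.
\end{definition}

\subsection{From tableaux to models}

\begin{proposition}\label{prop:model}
If there is a tableau for $\varphi_0$, then $\varphi_0$ is satisfiable.
\end{proposition}

\begin{proof}
List the eventualities as $e_1,\dots,e_K$, and let indices $i$ range over $\{0,\dots,K\}$, modulo $K+1$. For each node $X$ of the tableau and each $i$ we choose a labelled game form $G(X,i)$ and a set of nodes called its \emph{target}. If $i\geq1$ and $X$ inherits $e_i$, let $k$ be least with $X\in R_{e_i}^{k+1}$. We then choose a game form satisfying $\Lambda(X,e_i,R_{e_i}^k)$, with target $R_{e_i}^k$. Otherwise we choose one satisfying $\Lambda(X)$, with empty target.

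The states of the model are the triples $(X,i,o)$, where $o$ is an outcome of one of the chosen game forms. The letters true at $(X,i,o)$ are those in $t_X$. The game played there is $G(X,i)$, and its outcome $o'$ leads to the state $(\ell(o'),i',o')$. Here $i'=i$ if $\ell(o')$ is in the target, and $i'=i+1$ otherwise. Distinct outcomes lead to distinct states, so the sets $\Out(\zeta,\cC)$ are preserved. The number $k$ decreases as long as the index is kept. Hence every infinite path meets every index infinitely often.

Let $e$ be an obligation at a state $s$, and let $s'$ be a successor of $s$. We say that $e'$ \emph{continues} $e$ at $s'$ if the node of $s'$ lies in the set that stands for $\cN_{e'}$ in the literal of $e$ used at $s$. The key observation is the following.
\begin{quote}
($\ast$) There is no infinite path along which an eventuality $e_i$ continues itself at every step.
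\end{quote}
Indeed, such a path would reach the index $i$. From then on every node would lie in the target of the previous game form, so $k$ would decrease forever.

We show by induction on $\psi\in\Sub$ that $\psi$ is true at $(X,i,o)$ iff $\psi\in t_X$. Only the case $\psi=\brak{\gamma}$ needs an argument.

\smallskip\noindent\textbf{Case: $+\gamma$ is an obligation at $s$.}
We define a profile $\Sigma$ that carries a current obligation $+\delta$, initially $+\gamma$. At a state of type $t$ it prescribes a fixed witness of the literal of $+\delta$. Let $\eps$ be the set of goals of $(\delta/t)^L$ that survive the step. If $\eps$ is empty, $\Sigma$ continues with a fixed default profile. Otherwise, by Lemma~\ref{lem:survive}(1) and the literal, some $+\eps'$ with $\eps\subseteq\eps'\subseteq(\delta/t)^L$ continues $+\delta$. The first such $+\eps'$ in a fixed order becomes the current obligation. In the path-based semantics this defines a path-based profile.

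Consider a goal $g$ of $C$ in $\gamma$ and a play that follows $\Sigma$ on $C$. If $g$ is a nexttime goal, it is satisfied because of the first literal. A long-term goal $g$ always survives. So it stays in the current obligation, unless it is an until goal and its right argument becomes true. While it stays, its conjunct of $\hold$ is true, by (T1). It remains to exclude that an until goal stays forever. In that case the current obligations form a descending sequence of finite sets, which stabilizes at an eventuality. This contradicts ($\ast$). So $\Sigma$ witnesses $\gamma$.

\smallskip\noindent\textbf{Case: $-\gamma$ is an obligation at $s$.}
Suppose that $\Sigma$ witnesses $\gamma$ at $s$. We construct a play with the invariant that some $-\delta$ is an obligation at the current state and the shifted profile witnesses $\delta$ there. Let $t$ be the current type and $\zeta$ the prescribed profile. By \eqref{eq:star}, $\delta$ is alive, so $-\delta$ has a literal. Apply it to $\zeta$. Since $\zeta$ secures the nexttime goals of $\delta$, we obtain a set $\eps$ closed in $\delta/t$ and a state in $\Out(\zeta,\fam(\eps))$ at which $-\eps$ continues $-\delta$. By Lemma~\ref{lem:survive}(2,3), we can move there so that all goals of $\eps$ survive and the invariant is kept.

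The obligations stabilize at some $-\delta$ with $\delta$ non-empty. By ($\ast$) it is not an eventuality, so $\delta$ has an until goal. From that point on, this goal survives every step and its right argument is never true. This contradicts Lemma~\ref{lem:survive}(4).
\end{proof}

\section{Axiomatization and one-step completeness}\label{sec:axioms}

\subsection{General axioms and rules}

Both systems contain the propositional tautologies, Modus Ponens and the following schemes. The assignments are arbitrary in (Weak) and nexttime elsewhere.
\begin{description}
\item[(Triv)] $\brak{\gamma}$, for the empty assignment $\gamma$.
\item[(Safe)] $\neg\brak{\Agt\gass\X\bot}$.
\item[(Weak)] $\brak{\gamma}\to\brak{\delta}$, for $\delta\subseteq\gamma$.
\item[(Merge)] $\brak{\gamma|_C}\wedge\brak{\delta|_D}\to\brak{\gamma|_C\cup\delta|_D}$, for $C\cap D=\emptyset$.
\item[(Case)] $\brak{\gamma}\to\brak{\gamma,\,C\gass\X\psi}\vee\brak{\gamma|_C,\,\Agt\gass\X\neg\psi}$.
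\item[(Mon)] From $\varphi_1\wedge\dots\wedge\varphi_k\to\psi$ infer $\brak{\gamma}\to\brak{\gamma,\,C\gass\X\psi}$, where $k\geq0$, and $C_j\gass\X\varphi_j\in\gamma$ and $C_j\subseteq C$ for all $j$.
\end{description}
These are adapted from \cite{EG}. Our (Merge) corresponds to the scheme (Merge$'$) there. We take it as primitive, because the axiom called (Merge) in \cite{EG} only joins single goals of pairwise disjoint coalitions, whereas the coalitions in $\gamma|_C$ may overlap.

\subsection{Axioms and rules for long-term goals}

\paragraph{The play-based system \Axplay.}
Here all families in $\Delta\delta$ are singletons. For a set $\lambda$ of pairs $(\{C\},\psi)$ put $\nx(\lambda)=\brak{C\gass\X\psi\mid(\{C\},\psi)\in\lambda}$, and let
\[
\unf(\delta)=\fin(\delta)\vee\big(\hold(\delta)\wedge\nx(\Delta\delta)\big),\qquad
\ind(\delta,\rho)=\fin(\delta)\vee\big(\hold(\delta)\wedge\nx(\Delta\delta\{\rho\})\big).
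\]
We add the following.
\begin{description}
\item[(Fix)] $\unf(\delta)\leftrightarrow\brak{\delta}$.
\item[(R-Ind)] From $\ind(\delta,\rho)\to\rho$ infer $\brak{\delta}\to\rho$.
\item[(R-CoInd)] From $\rho\to\ind(\delta,\rho)$ infer $\rho\to\brak{\delta}$.
\end{description}
In both rules $\delta$ is non-empty and long-term. It has an until goal in (R-Ind) and none in (R-CoInd).

\paragraph{The path-based system \Axpath.}
The language has no operator for the intersections $\Out(\zeta,\cC)$, so we name the sets $\Out(\zeta,C)$ by formulae. For a tuple $\vec\varphi=(\varphi_C)_{C\subseteq\Agt}$ put
\[
\nx(\lambda;\vec\varphi)=\brak{C\gass\X\varphi_C\mid C\subseteq\Agt}\ \wedge\bigwedge_{(\cC,\psi)\in\lambda}\Box\Big(\bigwedge_{C\in\cC}\varphi_C\to\psi\Big).
\]
Define $\unf(\delta;\vec\varphi)$ and $\ind(\delta,\rho;\vec\varphi)$ as above, with this version of $\nx$. A \textbf{witness formula} is a finite conjunction
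\[
\omega=\bigwedge_j\big(\brak{\delta_j}\to\unf(\delta_j;\vec p_j)\big),
\]
where the entries of the tuples $\vec p_j$ are pairwise distinct letters that occur in none of the assignments $\delta_k$. We call them the letters of $\omega$. We add the following, with the same conditions on $\delta$ in the induction rules.
\begin{description}
\item[(Fold)] $\unf(\delta;\vec\varphi)\to\brak{\delta}$.
\item[(Wit)] From $\omega\to\chi$ infer $\chi$.
\item[(R-Ind)] From $\ind(\delta,\rho;\vec p)\to\rho$ infer $\brak{\delta}\to\rho$.
\item[(R-CoInd)] From $\omega\wedge\rho\to\ind(\delta,\rho;\vec\varphi_1)\vee\dots\vee\ind(\delta,\rho;\vec\varphi_k)$ infer $\rho\to\brak{\delta}$.
\end{description}
Here $\omega$ is any witness formula and $\vec p$ is a tuple of distinct letters. The letters of $\omega$ and $\vec p$ must not occur in the conclusion of the rule.

\begin{proposition}[Soundness]\label{prop:sound}
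Each system is sound for its semantics.
\end{proposition}

\begin{proof}
For (Merge), combine the two witnesses on $C$ and on $D$. For (Case), let $\zeta$ witness $\gamma$. If $\psi$ fails at $\out(\zeta')$ for some $\zeta'\sim_C\zeta$, then $\zeta'$ witnesses the second disjunct. Otherwise $\zeta$ witnesses the first. The other general schemes are clear, and the rest of \Axplay{} is sound by Proposition~\ref{prop:fix}.

For \Axpath, note that if $\nx(\lambda;\vec\varphi)$ is true at $s$, then $G_s$ satisfies $\Ex\lambda$. With Proposition~\ref{prop:fix}(1) this gives (Fold). Conversely, let $\zeta$ witness $\Ex\lambda$ in $G_s$. If we interpret fresh letters $p_C$ as $\Out(\zeta,C)$, then $\nx(\lambda;\vec p)$ becomes true at $s$. Hence, at any given state, $\omega$ can be made true by reinterpreting its letters. This gives (Wit). For the same reasons, validity of the premise of (R-Ind) implies $f_\delta(\tset{\rho})\subseteq\tset{\rho}$ in every model, and validity of the premise of (R-CoInd) implies $\tset{\rho}\subseteq f_\delta(\tset{\rho})$. Now apply Proposition~\ref{prop:fix}(2).
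\end{proof}

\subsection{One-step completeness}

Fix one of the two systems. For a finite set $\Psi$ of formulae, a \textbf{$\Psi$-atom} is a consistent conjunction that contains, for each $\psi\in\Psi$, either $\psi$ or $\neg\psi$. We read a Boolean combination of members of $\Psi$ as the set of $\Psi$-atoms that imply it.

\begin{lemma}[One-step completeness]\label{lem:onestep}
For every maximal consistent set $\Gamma$ there is a game form $G_\Gamma$ over the set of $\Psi$-atoms with the following property. If $\gamma$ is a nexttime assignment whose arguments are Boolean combinations of members of $\Psi$, then $\brak{\gamma}\in\Gamma$ iff $G_\Gamma$ satisfies $\Ex\Delta\gamma$.
\end{lemma}

\begin{proof}
By (Mon) and (Weak), arguments may be replaced with provably equivalent ones. So there are only finitely many $\gamma$ to consider. Let $\gamma_1,\dots,\gamma_m$ be those with $\brak{\gamma_i}\in\Gamma$. Let $\Lambda$ consist of the literals $\Ex\Delta\gamma_i$ and the negations of $\Ex\Delta\delta$ for all the remaining $\delta$. All families in $\Lambda$ are singletons, so identifying outcomes that have the same label does not affect these literals. It therefore suffices to find a certificate.

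For a vote $v$ let $\gamma_v=\bigcup_{i\geq1}\gamma_i|_{v^{-1}(i)}$. Then $\brak{\gamma_v}\in\Gamma$ by (Triv), (Weak) and (Merge). Let $W(v)$ be the set of atoms $A$ with $\brak{\gamma_v,\,\Agt\gass\X A}\in\Gamma$.

By (Mon), (Weak) and (Safe), the arguments of any nexttime assignment $\gamma$ with $\brak{\gamma}\in\Gamma$ are jointly consistent. This gives $W(v)\subseteq B(v,\{\Agt\})$. Next, suppose that $\gamma\supseteq\gamma_v$ and $\brak{\gamma}\in\Gamma$. Apply (Case) with $C=\Agt$ to each member of $\Psi$, and then apply (Mon). We obtain $\brak{\gamma,\,\Agt\gass\X A}\in\Gamma$ for a conjunction $A$ that decides all of $\Psi$. Hence:
\begin{quote}
($\dagger$) If $\gamma\supseteq\gamma_v$ and $\brak{\gamma}\in\Gamma$, then some $A\in W(v)$ is consistent with the arguments of $\gamma$.
\end{quote}
In particular $W(v)\neq\emptyset$. Also, $W(v,\{C\})=W(v|_C)$ by \eqref{eq:B}.

Suppose that (W) fails for $A\in W(v)$ and for some $\delta$ with $\brak{\delta}\notin\Gamma$. Then for each $C\gass\X\psi\in\delta$, either $C=\Agt$ and $A$ implies $\psi$, or $C\neq\Agt$ and every atom in $W(v|_C)$ implies $\psi$. Start with $\gamma=\gamma_v\cup\{\Agt\gass\X A\}$, and add the goals of $\delta$ one at a time while keeping $\brak{\gamma}\in\Gamma$. If $C=\Agt$, use (Mon). Otherwise use (Case). Its second disjunct is excluded by ($\dagger$), since $\gamma|_C\supseteq\gamma_{v|_C}$. In the end (Weak) gives $\brak{\delta}\in\Gamma$, a contradiction.
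\end{proof}

\section{Completeness}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
\Axplay{} is sound and complete for \cgap{} with the play-based semantics, and \Axpath{} is sound and complete for \cgap{} with the path-based semantics. The same holds for \cga, if several nexttime goals of one coalition in a nexttime assignment are read as a single goal with the conjunction of their arguments.
\end{theorem}

\begin{proof}
We treat both systems together, in the notation of \Axpath. For \Axplay, ignore the tuples $\vec\varphi$ and $\vec p$. Every $\omega$ is then a theorem by (Fix), so the four path-based schemes are available there too.

Let $\varphi_0$ be consistent, and let $\Phi$ consist of $\Sub$ and the formulae $\brak{\delta}$ for all residues $\delta$. We identify a $\Phi$-atom with the node $(t,P,N)$ in which $t$ is the set of members of $\Sub$ that it implies, and $P$ and $N$ contain the residues $\delta$ for which it implies $\brak{\delta}$ and $\neg\brak{\delta}$, respectively. Let $\cN$ be the set of these nodes. By Proposition~\ref{prop:model}, it suffices to show that $\cN$ is a tableau.

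Let $\omega$ be a witness formula with fresh letters and one conjunct for each subset of each assignment in $\varphi_0$. Let $\vec p$ be a further tuple of fresh letters, and let $\Psi$ be $\Phi$ together with all these letters. Let $\mathcal{Z}$ be a finite set of tuples of Boolean combinations of members of $\Psi$. We choose it so that it contains $\vec p$ and the tuples of $\omega$, and represents every such tuple up to provable equivalence.

\smallskip\noindent\textbf{Conditions (T1) and (T2).}
Let $\Gamma$ be a maximal consistent set containing $\omega$, and let $X=(t,P,N)$ be its $\Phi$-atom. Label each outcome of $G_\Gamma$ with the $\Phi$-atom that it implies. If the second components of $\lambda$ are Boolean combinations of members of $\Phi$, then
\begin{equation}\label{eq:next}
G_\Gamma\text{ satisfies }\Ex\lambda\quad\text{iff}\quad\nx(\lambda;\vec\varphi)\in\Gamma\text{ for some }\vec\varphi\in\mathcal{Z}.
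\end{equation}
In the play-based case this is Lemma~\ref{lem:onestep}. In the path-based case, apply that lemma to each conjunct of $\nx(\lambda;\vec\varphi)$. For the direction from left to right, take a witness $\zeta$ and let $\varphi_C$ be the disjunction of the $\Psi$-atoms in $\Out(\zeta,C)$.

Let $\delta$ be a subset of an assignment in $\varphi_0$. By $\omega$, (Fold) and \eqref{eq:next},
\begin{equation}\label{eq:gamma}
\brak{\delta}\in\Gamma\quad\text{iff}\quad\fin(\delta)\in\Gamma,\text{ or }\hold(\delta)\in\Gamma\text{ and }G_\Gamma\text{ satisfies }\Ex\Delta\delta .
\end{equation}
By (Weak) and (Fold), $\brak{\delta}\in\Gamma$ iff $\brak{\delta/t}\in\Gamma$. Also $\fin(\delta/t)\notin\Gamma$. So $\brak{\delta}\in\Gamma$ iff $\delta$ is alive at $t$ and $G_\Gamma$ satisfies $\Ex\Delta(\delta/t)$. An outcome implies $\brak{\eps}$ iff its label is in $\cN_{+\eps}$, and otherwise its label is in $\cN_{-\eps}$. It follows that $X$ satisfies (T1) and that $G_\Gamma$ satisfies $\Lambda(X)$. By (Wit), every $\Phi$-atom is consistent with $\omega$, so this covers all of $\cN$.

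\smallskip\noindent\textbf{Condition (T3).}
Let $e$ be an eventuality, and let $\rho$ be the disjunction of the atoms in $R_e$. As before, $\Gamma$ ranges over maximal consistent sets containing $\omega$, and $X=(t,P,N)$ is the atom of $\Gamma$.

Suppose that $e=+\delta$, so that $\vdash\rho\to\brak{\delta}$. Let $\ind(\delta,\rho;\vec p)\in\Gamma$. By \eqref{eq:next}, either $\fin(\delta)\in\Gamma$, or $\hold(\delta)\in\Gamma$ and $G_\Gamma$ satisfies $\Ex\Delta\delta\{\rho\}$. In both cases $X\in\cN_e$, by \eqref{eq:gamma}. If $\delta/t\neq\delta$, then $\Lambda(X,e,R_e)=\Lambda(X)$. Otherwise $\fin(\delta)\notin\Gamma$, and $\Ex\Delta\delta\{\rho\}$ implies the literal of $e$ in $\Lambda(X,e,R_e)$. Either way $G_\Gamma$ satisfies $\Lambda(X,e,R_e)$, so $X\in R_e$ and $\rho\in\Gamma$. We have shown that
\[
\vdash\omega\to\big(\ind(\delta,\rho;\vec p)\to\rho\big).
\]
Now (Wit) and (R-Ind) give $\vdash\brak{\delta}\to\rho$, that is, $\cN_e\subseteq R_e$.

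Suppose that $e=-\delta$, so that $\vdash\brak{\delta}\to\neg\rho$. Let $\Gamma$ contain none of the formulae $\ind(\delta,\neg\rho;\vec\varphi)$ with $\vec\varphi\in\mathcal{Z}$. By \eqref{eq:next}, either $\delta$ is not alive at $t$, or $G_\Gamma$ does not satisfy $\Ex\Delta\delta\{\neg\rho\}$. In both cases $X\in\cN_e$, by \eqref{eq:gamma}, and $G_\Gamma$ satisfies $\Lambda(X,e,R_e)$. So $\rho\in\Gamma$. We have shown that
\[
\vdash\omega\wedge\neg\rho\to\bigvee_{\vec\varphi\in\mathcal{Z}}\ind(\delta,\neg\rho;\vec\varphi).
\]
Now (R-CoInd) gives $\vdash\neg\rho\to\brak{\delta}$, that is, $\cN_e\subseteq R_e$.

\smallskip
Finally, every assignment used in this argument is either nexttime or a subset of one in $\varphi_0$. So for $\varphi_0$ in \cga{} the argument can be carried out within \cga, under the stated convention.
\end{proof}

\section{Finite model property and complexity}\label{sec:complexity}

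\subsection{Small tableaux}

Put $L=|\varphi_0|+n$. A node $(t,P,N)$ is \textbf{small} if $|P|\leq L$ and $|N|\leq L$. There are at most $2^{|\varphi_0|}$ types and at most $2^{|\varphi_0|}$ residues. Hence there are only $2^{O(L^2)}$ small nodes.

\begin{proposition}\label{prop:small}
If $\varphi_0$ is satisfiable, then it has a tableau consisting of small nodes.
\end{proposition}

\begin{proof}
Fix a model in which $\varphi_0$ is true at some state, and let $t(s)$ be the type of the state $s$. For a finite path $\pi=s_0\dots s_k$ put
\[
H(\pi)=\{\gamma^L/t(s_j)/t(s_{j+1})/\cdots/t(s_{k-1})\mid\brak{\gamma}\in\Sub,\ 0\leq j<k\}.
\]
For fixed $\gamma$ these sets increase with $j$, so they take at most $|\gamma|+1$ values, where $|\gamma|$ is the number of goals. Therefore $|H(\pi)|\leq|\varphi_0|$.

Call a residue $\eps$ \textbf{full} if it is non-empty and $\Agt\in\fam(\eps)$. A residue that includes a full one is full. We say that $\pi$ \textbf{realizes} the node $(t,P,N)$ if the following hold.
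\begin{itemize}
\item[(i)] $t=t(s_k)$, and at $s_k$ the formula $\brak{\delta}$ is true for $\delta\in P$ and false for $\delta\in N$.
\item[(ii)] At most $n$ members $\delta$ of $P$ have $\ag(\delta)\neq\emptyset$. For each $\delta\in P$ there is $\eta\in H(\pi)$ with $\delta|_\emptyset=\eta|_\emptyset$.
\item[(iii)] The full members of $N$ belong to $H(\pi)$, and $N$ has at most one other member.
\end{itemize}
Let $\cN$ be the set of nodes that are realized by some path. They are small by (ii) and (iii). They satisfy (T1) by (i) and \eqref{eq:star}. The one-state path $s$ realizes $(t(s),\emptyset,\emptyset)$, so $\varphi_0$ belongs to the type of some node.

For an eventuality $e=+\delta$ put $\tset{e}=\tset{\brak{\delta}}$ and $f_e=f_\delta$. For an eventuality $e=-\delta$ put $\tset{e}=S\setminus\tset{\brak{\delta}}$ and $f_e(Z)=S\setminus f_\delta(S\setminus Z)$. By Proposition~\ref{prop:fix}, $\tset{e}$ is the least fixpoint of $f_e$ in both cases. Let $T_e$ be the set of $s\in\tset{e}$ such that every node that inherits $e$ and is realized by a path ending at $s$ belongs to $R_e$.

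\smallskip\noindent\textbf{Claim.} \emph{Let $\pi$ end at $s$ and realize $X=(t,P,N)$. Then $\Lambda(X)$ is satisfiable. If $X$ inherits an eventuality $e$ and $s\in f_e(T_e)$, then $\Lambda(X,e,R_e)$ is satisfiable.}

\smallskip
The first assertion is (T2). The second, together with $f_e(T_e)\subseteq f_e(\tset{e})=\tset{e}$, gives $f_e(T_e)\subseteq T_e$. Hence $T_e=\tset{e}$, and (T3) follows by (i). It remains to prove the Claim. We construct a certificate for $\Lambda(X,e,R_e)$. For the first assertion, omit every mention of $e$.

\smallskip\noindent\textbf{Successor nodes.}
Let $+\delta_1,\dots,+\delta_m$ be the positive obligations of $X$. By \eqref{eq:star}, we can choose a witness $\zeta^i$ of $\Ex\Delta(\delta_i/t)$ in $G_s$. If $e=+\delta_i$ and $\delta_i/t=\delta_i$, then $\fin(\delta_i)$ is false at $s$. In that case we use $s\in f_e(T_e)$ to choose a witness of the stronger literal $\Ex\Delta\delta_i\{T_e\}$. Compatibility of a profile with a vote refers to these $\zeta^i$, as in Lemma~\ref{lem:cert}.

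For a successor $s'$ of $s$, let $N(s')$ be the set of full residues of the form $(\delta/t)^L$ such that $-\delta$ is an obligation of $X$ and $\brak{(\delta/t)^L}$ is false at $s'$. Such a $\delta$ is either an assignment from $\Sub$, or a full member of $N$ and hence in $H(\pi)$. So $N(s')\subseteq H(\pi s')$.

Let $v$ be a vote and $\cC$ a family, which in the play-based case we take to be a singleton. Let $\zeta$ be compatible with $v$, and let $s'\in\Out(\zeta,\cC)$. Put
\[
\eps_i=\{D\gass\theta\in(\delta_i/t)^L\mid D\subseteq C\cap v^{-1}(i)\text{ for some }C\in\cC\}.
\]
If $\eps_i$ is non-empty, then it is closed in $\delta_i/t$ and $s'\in\Out(\zeta^i,\fam(\eps_i))$. So $\brak{\eps_i}$ is true at $s'$ in all cases. A \emph{successor node for $(v,\cC,s')$} is a node
\[
Y=\big(t(s'),\{\eps_1,\dots,\eps_m\},N'\big),
\]
where $N'$ consists of $N(s')$ and at most one residue $\eps$ that is not full and has $\brak{\eps}$ false at $s'$.

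The path $\pi s'$ realizes $Y$. Conditions (i) and (iii) have just been checked. Condition (ii) holds because the sets $\ag(\eps_i)\subseteq v^{-1}(i)$ are pairwise disjoint, and because $\eps_i|_\emptyset=(\delta_i/t)^L|_\emptyset$, where $\delta_i$ is either an assignment from $\Sub$ or a member of $P$.

Moreover, $Y\in B(v,\cC)$. To see this, consider an active pair of the $i$-th literal. If it comes from a goal $D\gass\X\psi$, then $s'\in\Out(\zeta^i,D)$, and so $\psi\in t(s')$. If it comes from a closed set $\eps$, then $\eps\subseteq\eps_i$, and $Y\in\cN_{+\eps_i}$. This suffices unless $e=+\delta_i$ and $\eps_i=\delta_i$. In that case $s'\in T_e$ by the choice of $\zeta^i$, so $Y\in R_e$, as required.

\smallskip\noindent\textbf{The certificate.}
Let $W(v)$ be the set of nodes $Y\in B(v,\{\Agt\})$ for which there is a profile $\zeta$ compatible with $v$ such that, for $s'=\out(\zeta)$, the path $\pi s'$ realizes $Y$ and the third component of $Y$ includes $N(s')$.

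Every successor node for $(v,\cC,s')$ lies in $W(v,\cC)$. Indeed, it lies in $B(v,\cC)$. For each $C\in\cC$, the state $s'$ is the outcome of a profile compatible with $v|_C$, and the node is in $B(v|_C,\{\Agt\})$ by \eqref{eq:B}. Taking $\cC=\{\Agt\}$ shows in particular that $W(v)\neq\emptyset$.

To check (W), let $Y\in W(v)$, with $\zeta$ and $s'$ as in the definition. Let $-\delta$ be an obligation of $X$ with $\delta$ alive at $t$. By \eqref{eq:star}, there are a pair $(\cC,\psi)\in\Delta(\delta/t)$ and a state $s''\in\Out(\zeta,\cC)$ at which $\psi$ is false. If $e=-\delta$, then $s\in f_e(T_e)$ means that $G_s$ does not satisfy $\Ex\Delta\delta\{S\setminus T_e\}$. So we can also arrange that $s''\in T_e$ if the pair is the main pair.

If $\Agt\in\cC$, then $s''=s'$, and we put $Y'=Y$. If the pair comes from a closed set $\eps$, then $\eps$ is full, so $\eps=(\delta/t)^L\in N(s')$ and $Y'$ inherits $-\eps$.

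If $\Agt\notin\cC$, let $Y'\in W(v,\cC)$ be a successor node for $(v,\cC,s'')$. If the pair comes from a closed set $\eps$, then $\eps$ is not full, and we choose $Y'$ so that it inherits $-\eps$.

In both cases $Y'$ lies in the set that corresponds to the pair in the literal of $-\delta$. For a nexttime goal, this is because $\psi\notin t(s'')$. For the main pair of $e$, we have $Y'\in R_e$ because $s''\in T_e$. For any other closed set $\eps$, we have $Y'\in\cN_{-\eps}$. This proves (W), and the Claim follows by Lemma~\ref{lem:cert}.
\end{proof}

\subsection{Satisfiability}

\begin{theorem}\label{thm:sat}
In both semantics, it can be decided in time $2^{O(L^2)}$ whether a formula $\varphi_0$ of \cgap{} is satisfiable over a given set of $n$ agents, where $L=|\varphi_0|+n$. If it is satisfiable, then it has a model with $2^{O(L^2)}$ states and actions. Satisfiability for \cga{} and for \cgap{} is ExpTime-complete, both for each fixed set of agents and when the agents are part of the input.
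\end{theorem}

\begin{proof}
Start with the set $\cN$ of all small nodes that satisfy (T1). Repeatedly compute the sets $R_e$ and delete a node that violates (T2) or (T3). These two conditions are preserved when $\cN$ is enlarged. So no node of a tableau of small nodes is ever deleted, and the final set is a tableau. By Propositions~\ref{prop:model} and~\ref{prop:small}, $\varphi_0$ is satisfiable iff it belongs to the type of a remaining node.

A small node has $m\leq2L$ positive obligations, so $(m+1)^n\leq2^{O(L^2)}$. It has $O(L)$ literals, each with $2^{O(L)}$ pairs. By Lemma~\ref{lem:cert}, each satisfiability test takes time $2^{O(L^2)}$. There are $2^{O(L)}$ eventualities and $2^{O(L^2)}$ nodes, so $2^{O(L^2)}$ tests suffice. If the game forms of Lemma~\ref{lem:cert} are used in Proposition~\ref{prop:model}, the model has the stated size.

For the lower bound, note that in both semantics $\brak{\Agt\gass\theta}$ and $\brak{\emptyset\gass\theta}$ say that $\theta$ holds on some path and on all paths, respectively. Every serial Kripke structure underlies a game model in which one agent chooses the successor. So the satisfiability problem of $\mathsf{CTL}$, which is ExpTime-hard \cite{FL,EH}, reduces to that of \cga.
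\end{proof}

For \Lmu{} we use the main theorem of Hausmann and Schr\"oder \cite{HS}, which concerns the coalgebraic $\mu$-calculus of a set functor $F$ with monotone modalities. A \emph{one-step problem} consists of a finite set $\Lambda$ of modalities applied to distinct variables from a set $V$, together with a set $Q\subseteq\mathcal{P}(V)$. It asks whether some element of $FQ$ satisfies $\Lambda$ when each variable is read as the set of members of $Q$ that contain it. The theorem states that if this can be decided in time exponential in the size of $\Lambda$ alone, then satisfiability for the $\mu$-calculus is in ExpTime.

\begin{theorem}\label{thm:mu}
Satisfiability for \Lmu{} is ExpTime-complete, both for each fixed set of agents and when the agents are part of the input.
\end{theorem}

\begin{proof}
Hardness follows from that of $\mathsf{CTL}$. Let $F_nQ$ be the set of pairs consisting of a set of letters and an $n$-agent game form over $Q$. The actions are taken from a fixed set that is large enough to provide a model for each of the countably many satisfiable formulae. The modalities are our $\Ex$- and $\All$-literals with singleton families. Since $|Q|\leq2^{|V|}$, Lemma~\ref{lem:cert} solves the one-step problem in time exponential in $n$ and the size of $\Lambda$.

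To treat all $n$ at once, let $F$ be the disjoint sum of the functors $F_n$. Index each modality with its number of agents in unary. In the other summands, let $\Ex$-modalities be false and $\All$-modalities true. Then $\varphi$ is satisfiable over $n$ agents iff $\varphi\wedge\nu x.\Box x$, indexed with $n$, is satisfiable in an $F$-coalgebra. A one-step problem with an $\Ex$-literal concerns only the summand of that literal. One without $\Ex$-literals is satisfiable iff $Q\neq\emptyset$ and its conditions on letters are consistent. So the cited theorem applies to $F$.
\end{proof}

\subsection{Model checking}

We assume that models are given by explicit transition tables.

\begin{theorem}\label{thm:mc}
In both semantics, model checking for \cga{} and for \cgap{} is PSpace-complete when the agents are part of the input. For \cgap{} this holds already for every fixed set of at least two agents. For \cga{} with a fixed set of agents, the problem is PTime-complete.
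\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fix}, $\tset{\brak{\delta}}$ can be computed by at most $|S|+1$ rounds of fixpoint iteration. This needs the extensions of proper subformulae and of formulae $\brak{\delta'}$ with $\delta'\subsetneq\delta$. If these are recomputed on demand, the recursion depth is at most the length of the formula and each level uses polynomial space. In \cga{} with fixed agents, an assignment has a bounded number of subsets, so storing the extensions gives polynomial time. PTime-hardness is inherited from $\mathsf{CTL}$.

For PSpace-hardness we use the reduction known from generalized reachability games \cite{FH}. Given a quantified Boolean formula with clauses $c_1,\dots,c_r$, let agents $1$ and $2$ choose the values of the existential and the universal variables, in the order of the prefix. Each choice leads to a state that is labelled with the clauses satisfied by the chosen literal, and the game ends in a sink. The path determines the play, so the two semantics agree. The quantified formula is true iff
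\[
\brak{\{1\}\gass\top\U c_1,\ \dots,\ \{1\}\gass\top\U c_r}
\]
is true at the initial state. For \cga, add agents $d_1,\dots,d_r$ with one action each, and give the $j$-th goal to the coalition $\{1,d_j\}$.
\end{proof}

\section{Concluding remarks}

Satisfiability for \cgap{} has the same complexity as for $\mathsf{ATL}$, although the logic allows overlapping coalitions and conjunctions of any number of goals. The choice between play-based and path-based strategies changes the validities but not the complexity. In our proofs that choice enters only through the notion of survival and the corresponding family $\fam(\eps)$.

We do not know whether the path-based semantics has a natural finitary axiomatization without fresh letters. We have not considered axiomatizations of \Lmu, or the complexity of the logic that has both fixpoint binders and conjunctions of long-term goals.

\end{document}
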